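\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zz}{\mathbb{Z}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Th}{Th}

\title{On elementary symmetries of quasi-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beyarslan and Hrushovski that a symmetry of order $p$ over a model of the theory of a quasi-finite field requires roots of unity of all $p$-power orders. The proof rests on one observation: an eigenvalue of the symmetry is a $p^n$-th power for every $n$. The additive form of this observation shows that $p$ is never the characteristic. We also recover, without valuation theory, the sharper condition on $p$ found by Beyarslan and Chatzidakis.
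\end{abstract}

\maketitle

\section{Introduction}

A field is quasi-finite if it is perfect and its absolute Galois group is $\widehat{\Zz}$. Pseudofinite fields are the main examples \cite{Ax}. Beyarslan and Hrushovski \cite[Theorem 5]{BH} showed that the roots of unity in such a field control which primes can divide the order of a model-theoretic Galois group, over a base containing a model. They deduced that in almost every theory of pseudofinite fields, algebraic and definable closure coincide over the algebraic part of the field.

We know of three earlier proofs. The first \cite[\S\S2--3]{BH} extends the given symmetry to a saturated model and then to its algebraic closure, shows that the extension commutes with the Galois group, and applies a lemma on three commuting endomorphisms. The second \cite[\S4]{BH} treats primes $p$ other than the characteristic. It splits the multiplicative group, chooses a definable transversal for the $p$-th roots of unity, and builds from it a $p$-ary tournament, with a Vandermonde argument for the degenerate tuples. The third, by Beyarslan and Chatzidakis \cite{BC}, gives stronger conclusions. It rests on Koenigsmann's theorem \cite{K}, which produces a henselian valuation from a product decomposition of an absolute Galois group.

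Here we regard the symmetry $\tau$ as a linear operator over the base model. If $\tau b=\zeta b$, we can rescale $b$ to be a $p^n$-th power. Then $\tau b$ is a $p^n$-th power too, and so is the quotient $\zeta$. The symmetry is not extended and no auxiliary structure is built. The complete argument, in all characteristics, consists of Lemma \ref{classes} and Theorem \ref{main}, and uses only linear algebra and the Kummer and Artin--Schreier correspondences in degree $p$.

The closest earlier argument is the tournament proof. The idea that power classes obstruct symmetries comes from there, and for $p=2$, $n=1$ our observation amounts to the tournament ``$x-y$ is a square''. Kummer and Artin--Schreier generators already appear in the first proof of \cite{BH}, and the exclusion of the characteristic is due to \cite{BC}.

The last two sections are not needed for the main theorem, and are independent of each other. In \S\ref{sharp} we remove its hypothesis on $p$-th roots of unity, and in \S\ref{cons} we derive the statement on algebraic closure.

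\section{Extensions of Quasi-finite Fields}\label{qf}

The notation $M\leq N$ means that $M$ is a subfield of $N$, and $N^a$ is an algebraic closure of $N$. Throughout, $p$ is a prime. In characteristic other than $p$, we write $\mu_p$ for the group of $p$-th roots of unity in the algebraic closure, and $\mu_{p^\infty}$ for the group of roots of unity of $p$-power order. In characteristic $p$, we write $\wp$ for the additive map $x\mapsto x^p-x$.

A perfect field is quasi-finite if and only if it has exactly one extension of each finite degree inside its algebraic closure. This property passes to finite extensions and to elementarily equivalent fields.

\begin{lemma}\label{classes}
Let $M\leq N$ be quasi-finite fields, with $M$ relatively algebraically closed in $N$.
\begin{enumerate}
\item If $p\neq\ch(M)$ and $\mu_p\subseteq M$, then $N^*=M^*\,(N^*)^{p^n}$ for all $n$.
\item If $p=\ch(M)$, then $N=M+\wp(N)$ and $M\not\subseteq\wp(N)$.
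\end{enumerate}
\end{lemma}

\begin{proof}
Each of $M$ and $N$ has exactly one cyclic extension of degree $p$. In case (1), Kummer theory therefore shows that both groups in
\[
M^*/(M^*)^p\longrightarrow N^*/(N^*)^p
\]
have order $p$. The map is injective because $M$ is relatively algebraically closed, so it is bijective. Thus $N^*=M^*(N^*)^p$, and repeated substitution of this equality into itself gives (1). In case (2), Artin--Schreier theory shows in the same way that $M/\wp(M)\to N/\wp(N)$ is a bijection between groups of order $p$.
\end{proof}

\section{Geometrically Represented Primes}

For substructures $A\subseteq B$ of $N$, let $\Aut(B/A)$ be the group of permutations of $B$ that fix $A$ pointwise and are \emph{elementary}, that is, preserve all formulas as evaluated in $N$. Ordinary Galois groups are written $\Gal$. The following notion is from \cite{BH}.

\begin{definition}
A prime $p$ is \emph{geometrically represented} in a theory $T$ if there are models $M\prec N$ of $T$ and substructures $M\subseteq A\subseteq B\subseteq\acl(A)$ of $N$ for which $\Aut(B/A)$ is finite, of order divisible by $p$.
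\end{definition}

Suppose this holds for $T=\Th(F)$, where $F$ is quasi-finite. Take $\tau\in\Aut(B/A)$ of order $p$, and pass to the field of fractions if $B$ is only a ring. We then have $M\equiv F$ and:
\begin{itemize}
\item[$(*)$] $M\leq B\leq N$, the fields $M$ and $N$ are quasi-finite, $M$ is relatively algebraically closed in $N$, and $\tau\in\Aut(B/M)$ has order $p$.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $p$ is geometrically represented in the theory of a quasi-finite field $F$. Then $p\neq\ch(F)$, and if $\mu_p\subseteq F$ then $\mu_{p^\infty}\subseteq F$. The same conclusions hold for $M$ whenever $(*)$ holds.
\end{theorem}

\begin{proof}
The conclusions are invariant under elementary equivalence, so it suffices to prove the last assertion. Note that $\tau$ is an $M$-linear operator on $B$, with $\tau^p=1$ and $\tau\neq1$.

Suppose $p\neq\ch(M)$ and $\mu_p\subseteq M$. Since $X^p-1$ splits into distinct linear factors over $M$, there are $b\in B^*$ and $\zeta\in\mu_p\setminus\{1\}$ with $\tau b=\zeta b$. Fix $n$. By Lemma \ref{classes}(1), after multiplying $b$ by an element of $M^*$ we have $b\in(N^*)^{p^n}$. As $\tau$ is elementary, $\tau b\in(N^*)^{p^n}$ as well. Hence
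\[
\zeta=\tau b/b\in (N^*)^{p^n}.
\]
A $p^n$-th root of $\zeta$ in $N$ has order $p^{n+1}$, and lies in $M$ because it is algebraic. So $\mu_{p^\infty}\subseteq M$.

Suppose $p=\ch(M)$. By Lemma \ref{classes}(2) there is $m\in M\setminus\wp(N)$. The operator $\tau-1$ is nonzero and nilpotent, so for some $u\in B$ the element $v=\tau u-u$ is nonzero and fixed by $\tau$. Then $b=mu/v$ satisfies $\tau b=b+m$. By Lemma \ref{classes}(2), after adding to $b$ an element of $M$ we have $b\in\wp(N)$. As $\tau$ is elementary, $\tau b\in\wp(N)$ as well. Hence
\[
m=\tau b-b\in\wp(N),
\]
a contradiction.
\end{proof}

This contains \cite[Theorem 5]{BH}. For $p\neq\ch(F)$ the statements agree. For $p=\ch(F)$ the conclusion there is that $F$ contains the maximal $p$-extension of $\mathbb F_p$, and we have shown that this case does not arise.

\begin{remark}
When $M\prec N$, the model $M$ meets every coset of a $\emptyset$-definable subgroup of finite index in $N^*$ or $(N,+)$. So the same proof works for any field $F$ such that $F^*/(F^*)^p$ is finite (if $p\neq\ch(F)$), or $F/\wp(F)$ is finite and nonzero (if $p=\ch(F)$).
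\end{remark}

As in \cite[Corollary 6]{BH}, the $p$-th roots of unity may be adjoined if they are missing. Under $(*)$, an irreducible polynomial over $M$ remains irreducible over $N$, since the coefficients of a monic factor are algebraic over $M$. As $M$ is perfect, it follows that $N$ and $M^a$ are linearly disjoint over $M$.

\begin{corollary}\label{adjoin}
If $(*)$ holds, then $\mu_{p^\infty}\subseteq M(\mu_p)$. Consequently, if $p$ is geometrically represented in the theory of a quasi-finite field $F$, then $\mu_{p^\infty}\subseteq F(\mu_p)$.
\end{corollary}

\begin{proof}
We know that $p\neq\ch(M)$. Adjoin $\mu_p$ to $M,B,N$, obtaining $M',B',N'$. By linear disjointness, $M'$ is relatively algebraically closed in $N'$, and a basis of $M'/M$ is also a basis of $B'/B$ and of $N'/N$. Let $\tau$ act on $B'$ coordinatewise. A formula about elements of $N'$ translates into a formula about their coordinates in $N$, with parameters in $M$, so this action is elementary. Thus $(*)$ holds for $M',B',N'$, and Theorem \ref{main} applies.

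The conclusion says that the irreducible factors over $M$ of the $p^n$-th cyclotomic polynomials, $n\geq1$, all have the same degree. It therefore passes to any $F\equiv M$.
\end{proof}

\section{Commuting Automorphisms and Roots of Unity}\label{sharp}

In fact the $p$-th roots of unity are never missing. This was left open in \cite{BH}, and proved for pseudofinite fields in \cite[Theorem 1.8]{BC} by means of a henselian valuation. We follow \cite{BC} in passing to a field with abelian absolute Galois group, but treat that field directly. The reduction to linear factors below is a device of Bass and Tate \cite{BT}, and Claim 2 is a form of the rigidity studied by Ware \cite{W}.

\begin{proposition}\label{abelian}
Let $E$ be a perfect field of characteristic other than $p$, with $\Gal(E^a/E)$ abelian. If $E$ has two distinct extensions of degree $p$ in $E^a$, then $\mu_p\subseteq E$.
\end{proposition}

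\begin{proof}
Suppose $\zeta\in\mu_p\setminus E$; in particular $p$ is odd. The field $E$ has a Galois extension with group $(\Zz/p\Zz)^2$, so the hypotheses pass to finite extensions of degree prime to $p$. Since $[E(\zeta):E]$ divides $p-1$, we may enlarge $E$ so that $K=E(\zeta)$ has prime degree $\ell<p$ over $E$.

By Kummer theory there are $x_1,x_2\in K^*$ independent modulo $p$-th powers. Write $x_i=f_i(\zeta)$, with $f_i\in E[X]$ of degree less than $\ell$. The splitting field of $f_1f_2$ has degree prime to $p\ell$ over $E$. Replace $E$ by this field, and $K$ by the new $E(\zeta)$. Then $[K:E]$ is still $\ell$ and the $x_i$ are still independent. Moreover, each $x_i$ is now a product of an element of $E^*$ and factors $\zeta-a$ with $a\in E$.

\medskip\noindent{\bf Claim 1:} Every element of $E$ is a $p$-th power in $E$.

Otherwise some $X^p-a$ is irreducible over $E$. A root generates an extension of degree $p$, which is Galois and so contains $\zeta$. But $\ell$ does not divide $p$.

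\medskip\noindent{\bf Claim 2:} If $\eta\notin K$, $\eta^p\in K$ and $c\in K$, then $\eta^p+c^p$ is a $p$-th power in $K(\eta)$.

Choose $\beta\in\Gal(K^a/K)$ with $\beta\eta=\zeta\eta$, and $w\in K^a$ with $w^p=\eta+c$. Put $z=\prod_{j=0}^{p-1}\beta^jw$. Then $z^p=\prod_j(\zeta^j\eta+c)=\eta^p+c^p$. Any $\alpha\in\Gal(K^a/K(\eta))$ multiplies $w$ by some $\omega\in\mu_p$. Since $\alpha$ commutes with $\beta$, it multiplies each $\beta^jw$ by the same $\omega$, and so fixes $z$. Hence $z\in K(\eta)$.

\medskip
As $x_1$ is not a $p$-th power in $K$, Claim 1 shows that some $\zeta-a_0$, with $a_0\in E$, is not one either. Let $\eta^p=\zeta-a_0$. By Claim 1 again, every $\zeta-a$ with $a\in E$ has the form $\eta^p+c^p$ with $c\in E$. By the two claims, $x_1$ and $x_2$ are both $p$-th powers in $K(\eta)$. Since $[K(\eta):K]=p$, this contradicts their independence.
\end{proof}

\begin{corollary}
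If $p$ is geometrically represented in the theory of a quasi-finite field $F$, then $p\neq\ch(F)$ and $\mu_{p^\infty}\subseteq F$.
\end{corollary}

\begin{proof}
Take $M\prec N$, $B$ and $\tau$ as in $(*)$, with $M\equiv F$. By Theorem \ref{main} it is enough to show that $\mu_p\subseteq N$. After replacing $N$ by an elementary extension, we can extend $\tau$ to an automorphism of $N$. Let $M_n$ be the extension of $M$ of degree $n$. By linear disjointness, $NM_n$ is the extension of $N$ of degree $n$, so $N^a=N\otimes_MM^a$.

Let $\sigma$ be a topological generator of $\Gal(M^a/M)$. The automorphisms $\tau\otimes1$ and $1\otimes\sigma$ of $N^a$ commute. Their common fixed field $E$ is perfect, and $M\leq E\leq N$. Their restrictions to $E^a$ generate $\Gal(E^a/E)$ topologically, so this group is abelian. If $b\in B$ is moved by $\tau$, its orbit has $p$ elements, so $[E(b):E]=p$. Also $[EM_p:E]=p$. The first of these extensions lies in $N$ and the second does not, so Proposition \ref{abelian} applies.
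\end{proof}

For pseudofinite $F$ the converse holds by \cite[Theorem 7]{BH}, so the condition is sharp.

\section{Consequences for Algebraic Closure}\label{cons}

Let $k$ be a prime field. For each $p$, fix a Galois extension $L_p$ of $k$ with group $\Zz_p$. For $p=\ch(k)$ this is the maximal $p$-extension of $k$. For $p\neq\ch(k)$ we take it inside $k(\mu_{p^\infty})$, whose Galois group over $k$ is open in $\Zz_p^*$.

By \cite{Ax}, the complete theories of pseudofinite fields containing $k$ correspond to the conjugacy classes of $\Gal(k^a/k)$: the theory of $N$ corresponds to the class of $\sigma$ when $N\cap k^a$ is isomorphic to the fixed field of $\sigma$. ``Almost all'' refers to Haar measure on $\Gal(k^a/k)$. The last assertion below is the corollary in \cite[\S5]{BH}. Since $(*)$ does not require $M\prec N$, we do not need Jarden's theorem that the fixed field of almost every $\sigma$ is pseudofinite.

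\begin{corollary}
Let $N$ be a quasi-finite field with prime field $k$, containing none of the fields $L_p$. Then $\acl(A)=\dcl(A)$ whenever $N\cap k^a\subseteq A\subseteq N$. This applies to all models of almost all completions of the theory of pseudofinite fields.
\end{corollary}

\begin{proof}
Let $M=N\cap k^a$. This field is perfect, and $\Gal(M^a/M)$ is a quotient of $\Gal(N^a/N)\cong\widehat{\Zz}$. For every $p$, the group $\Gal(L_pM/M)$ is a nonzero closed subgroup of $\Zz_p$, so is isomorphic to $\Zz_p$. Hence $M$ is quasi-finite. It also follows that $\mu_{p^\infty}\not\subseteq M(\mu_p)$ for $p\neq\ch(k)$.

We may assume that $A$ is a field. Suppose $c\in\acl(A)\setminus\dcl(A)$, and let $B$ be generated over $A$ by the finitely many realizations of the type of $c$ over $A$. The group $\Aut(B/A)$ permutes them faithfully and transitively, so it has an element of some prime order $p$. Then $(*)$ holds, contrary to Theorem \ref{main} if $p=\ch(k)$, and to Corollary \ref{adjoin} otherwise.

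Finally, each $\Gal(k^a/L_p)$ is a closed subgroup of infinite index in $\Gal(k^a/k)$. The union of these countably many subgroups therefore has measure zero.
\end{proof}

Beyarslan and Chatzidakis also prove that in a pseudofinite field the group $\Aut(\acl(A)/A)$ is abelian whenever $A$ contains an elementary submodel. The arguments above concern one symmetry at a time and do not give this.

\begin{question}
Can the commutativity of these groups be proved without constructing a valuation?
\end{question}

\end{document}
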